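\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}[1]{\,{\rm e}^{#1}\,}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\caC}{{\mathcal C}}
\newcommand{\caH}{{\mathcal H}}
\newcommand{\caL}{{\mathcal L}}
\newcommand{\caP}{{\mathcal P}}
\newcommand{\caV}{{\mathcal V}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title[Correlation inequalities for arbitrary spin]{Correlation inequalities for the quantum XY model with arbitrary spin}
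\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Griffiths-Ginibre inequalities of the second kind for the quantum XY model, for every spin and at every temperature. They were known for spin 1/2, and for spin 1 in the ground state. We deduce that the Gibbs state with $+$ boundary conditions has an infinite volume limit on all local observables. For a class of pair interactions that includes the isotropic model, this limit is clustering, hence extremal among translation-invariant states.
\end{abstract}

\maketitle

\section{Introduction \& results}
\label{sec intro}

The second inequality of Griffiths \cite{Gri} says that the correlations of an Ising ferromagnet grow with its couplings. Ginibre \cite{Gin} reduced inequalities of this kind to a positivity property of two copies of a single spin, and he observed that the reduction also makes sense for quantum systems. For the quantum XY model with spin $\frac12$, the inequalities were proved by Gallavotti \cite{Gal} for pair interactions, and by Suzuki \cite{Suz}, Pearce and Monroe \cite{PM}, and Benassi, Lees, and Ueltschi \cite{BLU} for more general ones. The latter authors also treated the ground state of the spin 1 model. For higher spins there is a comparison with the Ising model, due to Pearce \cite{Pea}, and there are inequalities for untruncated correlations \cite{FU}. We refer to \cite{BLU2} for a survey, and to \cite{Miy} for other quantum models. To our knowledge, the second inequality was not known at positive temperature for any $S>\frac12$.

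In this note we verify Ginibre's condition for all spins, which removes the restrictions on both the spin and the temperature.

Fix a finite set $\Lambda$ and a spin $S \in \{\frac12,1,\frac32,\dots\}$, and let $\caH_\Lambda = \otimes_{x\in\Lambda} \bbC^{2S+1}$. The spin operators at the site $x$ are written $S_x^1, S_x^2, S_x^3$, with $[S_x^1,S_x^2] = \ii S_x^3$ and cyclically. Powers of spin operators are nontrivial when $S>\frac12$, so we index products by functions $A : \Lambda \to \bbN_0 = \{0,1,2,\dots\}$ and we set
\be
S_A^i = \prod_{x\in\Lambda} (S_x^i)^{A(x)}.
\ee
A subset of $\Lambda$ is identified with its indicator function. The hamiltonian is
\be
\label{ham}
H_\Lambda = -\sum_A \bigl( J_A^1 S_A^1 + J_A^2 S_A^2 \bigr),
\ee
where the couplings $J_A^i$ are real and finitely many of them differ from zero. With $Z = \Tr \e{-\beta H_\Lambda}$ and $s\in[0,1]$, the Gibbs state and the Schwinger functions are
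\be
\langle a \rangle = \frac1Z \Tr a \e{-\beta H_\Lambda}, \qquad
\langle a;b \rangle_s = \frac1Z \Tr a \e{-s\beta H_\Lambda} b \e{-(1-s)\beta H_\Lambda}.
\ee

Here is our main result.

\begin{theorem}
\label{thm ineq}
Suppose that all couplings $J_A^1, J_A^2$ are nonnegative. Then for every spin $S$, every $\beta>0$, every $s\in[0,1]$, and all $A,B$,
\[
\begin{split}
&\langle S_A^1 ; S_B^1 \rangle_s - \langle S_A^1 \rangle \langle S_B^1 \rangle \geq 0; \\
&\langle S_A^1 ; S_B^2 \rangle_s - \langle S_A^1 \rangle \langle S_B^2 \rangle \leq 0.
\end{split}
\]
\end{theorem}

The directions 1 and 2 can be exchanged by a rotation, and the ground state inequalities follow by letting $\beta\to\infty$. Thus Theorem \ref{thm ineq} contains Theorems 1 and 3 of \cite{BLU}. Its counterpart for classical spins is in \cite{KPV}. The hamiltonian may include the anisotropy $D \sum_x (S_x^3)^2$ with $D\geq0$, because $(S_x^3)^2 = S(S+1) - (S_x^1)^2 - (S_x^2)^2$. The proof works one site at a time, so the spin may also vary from site to site.

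Theorem \ref{thm ineq} is proved in Section \ref{sec any S}. The argument of \cite{BLU} for $S=\frac12$ rests on a basis of $\bbC^2\otimes\bbC^2$ in which four operators have nonnegative matrix elements. We do not look for such a basis when $S>\frac12$. Instead, we let bosons occupy the four basis vectors of the spin $\frac12$ problem. The traces in Ginibre's condition turn out to be differences between a trace with $2S$ bosons and the same trace with $2S-2$ bosons, and these traces increase with the number of bosons.

By Duhamel's formula, the derivative of $\langle a \rangle$ with respect to $J_A^1$ is $\beta \int_0^1 [ \langle S_A^1 ; a \rangle_s - \langle S_A^1 \rangle \langle a \rangle ] \dd s$. This gives the following.

\begin{corollary}
\label{cor ineq}
For nonnegative couplings, every $S$ and $\beta$, and all $A,B$,
\[
\frac{\partial}{\partial J_A^1} \langle S_B^1 \rangle \geq 0, \qquad
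\frac{\partial}{\partial J_A^1} \langle S_B^2 \rangle \leq 0.
\]
\end{corollary}

Two natural strengthenings are false, already for $S=\frac12$. First, a third spin direction cannot be included. For two sites with hamiltonian $-S_1^1S_2^1 - S_1^2S_2^2$, we have $\langle S_x^3 \rangle = 0$ and $\langle S_1^3 S_2^3 \rangle = -\frac14 \tanh^2 \frac\beta4 < 0$. Second, correlations need not grow when $J^1$ and $J^2$ are raised together. For an isotropic chain of three sites, with couplings $J$ and $J'$ on its two bonds, the ground state energy is $-\frac12 (J^2+J'^2)^{1/2}$. Therefore $\langle S_1^1 S_2^1 \rangle \to \frac14 J (J^2+J'^2)^{-1/2}$ as $\beta\to\infty$, and this decreases with $J'$.

Our second theorem compares two hamiltonians. It allows some couplings to be negative, and it applies to products that mix the two directions. For $i=1,2$, let $\caP^i$ be the closure of the set of polynomials in $(S_x^i)_{x\in\Lambda}$ with nonnegative coefficients. Notice that $\e{tS_x^i} \in \caP^i$ for $t\geq0$.

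\begin{theorem}
\label{thm comp}
Let $\langle\cdot\rangle$ and $\langle\cdot\rangle^\sim$ be Gibbs states with the same $S$ and $\beta$, and with couplings $J_A^i$ and $\tilde J_A^i$ that satisfy
\[
|\tilde J_A^1| \leq J_A^1 \quad \text{and} \quad |J_A^2| \leq \tilde J_A^2 \qquad \text{for all } A.
\]
Let $a \in \caP^1$ and $b \in \caP^2$.
\begin{itemize}
\item[(a)] We have $|\langle a \rangle^\sim| \leq \langle a \rangle$ and $|\langle b \rangle| \leq \langle b \rangle^\sim$.
\item[(b)] If $U$ is a finite product of operators $\e{tS_x^i}$ with $t\geq0$, $x\in\Lambda$, $i\in\{1,2\}$, in any order, then
\[
\langle Ua \rangle \langle U \rangle^\sim \geq \langle U \rangle \langle Ua \rangle^\sim, \qquad
\langle Ub \rangle \langle U \rangle^\sim \leq \langle U \rangle \langle Ub \rangle^\sim.
\]
\end{itemize}
\end{theorem}

All these expectations are real, since $S^1$ and $S^2$ are real matrices in a suitable basis. The case $J^2=0$, $J^1 = \tilde J^1$ of (a) is the comparison with the Ising model \cite{Pea}. The proof is also in Section \ref{sec any S}. In Section \ref{sec inf vol} we use (b) to construct the infinite volume state with $+$ boundary conditions, and in Section \ref{sec pair} we show that this state is clustering for suitable pair interactions.

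\section{Infinite volume limit of Gibbs states}
\label{sec inf vol}

For $S=\frac12$, it is shown in \cite{BLU} that the expectations of $S_A^1$ and $S_A^2$ converge under $+$ boundary conditions. The convergence of general local observables is raised there as a problem. We solve it here, for all spins.

In this section and in Section \ref{sec pair}, we absorb $\beta$ in the couplings. These are nonnegative, they are indexed by finite subsets $A \subset \bbZ^d$, and they vanish when ${\rm diam}\, A > R$. For finite $\Lambda \subset \bbZ^d$, let
\be
H_\Lambda^{(+)} = -\sum_{A : A\cap\Lambda \neq \emptyset} J_A^1 \Bigl( \prod_{x \in A\setminus\Lambda} S \Bigr) S_{A\cap\Lambda}^1 - \sum_{A\subset\Lambda} J_A^2 S_A^2,
\ee
and let $\langle\cdot\rangle_\Lambda^{(+)}$ be its Gibbs state. In words, $S_x^1$ is replaced by the number $S$, and $S_x^2$ by 0, at all sites outside $\Lambda$. As noticed in \cite{BLU} for $S=\frac12$, this is the effect of an infinite magnetic field.

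\begin{proposition}
\label{prop freeze}
Let $\Lambda\subset\Lambda'$ be finite, and let $K$ be a hamiltonian of the form \eqref{ham} on $\caH_{\Lambda'}$, with couplings indexed by subsets. Let $K^\Lambda$ be obtained from $K$ by replacing $S_x^1$ by $S$ and $S_x^2$ by $0$ for all $x \in \Lambda'\setminus\Lambda$. As $\eta\to\infty$, the Gibbs state of $K - \eta \sum_{x\in\Lambda'\setminus\Lambda} S_x^1$, restricted to operators on $\caH_\Lambda$, converges to the Gibbs state of $K^\Lambda$.
\end{proposition}

\begin{proof}
Let $N = \sum_{x\in\Lambda'\setminus\Lambda} (S - S_x^1) \geq 0$, and let $P$ be the projector onto its kernel. The Dyson series reads
\be
\e{-K-\eta N} = \sum_{k\geq0} (-1)^k \int_{t_j \geq 0, \, t_0+\dots+t_k=1} \e{-\eta t_0 N} K \e{-\eta t_1 N} \cdots K \e{-\eta t_k N} \dd t_1 \cdots \dd t_k.
\ee
The norm of the $k$th term is at most $\|K\|^k/k!$, and $\e{-\eta t N} \to P$ for $t>0$. By dominated convergence, the series tends to $P \e{-PKP}$. In the eigenvector of $S^1$ with eigenvalue $S$, the expectation of $S^2$ is zero. Hence $PKP = K^\Lambda P$, and the claim follows.
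\end{proof}

We write $\Lambda \nearrow \bbZ^d$ for convergence, to a common limit, along all increasing sequences of finite sets whose union is $\bbZ^d$.

\begin{theorem}
\label{thm limit}
For every spin $S$ and every local observable $a$, the limit
\[
\langle a \rangle^{(+)} = \lim_{\Lambda\nearrow\bbZ^d} \langle a \rangle_\Lambda^{(+)}
\]
exists. If $a \in \caP^1$, then $\langle a \rangle_\Lambda^{(+)}$ is nonincreasing in $\Lambda$.
\end{theorem}

\begin{proof}
Let $X$ be finite and $X \subset \Lambda \subset \Lambda'$. Let $U$ be as in Theorem \ref{thm comp}(b) and let $a\in\caP^1$, both supported in $X$. We apply that theorem to the hamiltonians $H_{\Lambda'}^{(+)} - \eta \sum_{x\in\Lambda'\setminus\Lambda} S_x^1$ and $H_{\Lambda'}^{(+)}$, and we let $\eta\to\infty$. Since $(H_{\Lambda'}^{(+)})^\Lambda$ is equal to $H_\Lambda^{(+)}$ up to a constant, Proposition \ref{prop freeze} gives
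\be
\label{volume comp}
\langle Ua \rangle_\Lambda^{(+)} \langle U \rangle_{\Lambda'}^{(+)} \geq \langle U \rangle_\Lambda^{(+)} \langle Ua \rangle_{\Lambda'}^{(+)}.
\ee
The inequality is reversed for $a \in \caP^2$. The choice $U=\one$ proves the second claim.

Now fix $x_1,\dots,x_k \in X$ and $i_1,\dots,i_k \in \{1,2\}$. Set $U_0 = \one$ and
\be
U_j = \e{t_1 S_{x_1}^{i_1}} \cdots \e{t_j S_{x_j}^{i_j}}, \qquad 1 \leq j \leq k,
\ee
where $0 \leq t_1,\dots,t_k \leq (kS)^{-1} \log\frac32$. Then $\|U_j - \one\| \leq \frac12$, so the real numbers $\langle U_j \rangle_\Lambda^{(+)}$ lie in $[\frac12,\frac32]$. By \eqref{volume comp}, the ratio
\be
\langle U_j \rangle_\Lambda^{(+)} \big/ \langle U_{j-1} \rangle_\Lambda^{(+)}
\ee
is nonincreasing in $\Lambda$ if $i_j=1$, and nondecreasing if $i_j=2$. Each ratio converges, and so does their product $\langle U_k \rangle_\Lambda^{(+)}$.

The operators on $\caH_X$ whose expectations converge form a linear space. It is finite-dimensional, hence closed. Since it contains $U_k$ for all small $t_1,\dots,t_k \geq 0$, it also contains
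\be
\frac{\partial^k U_k}{\partial t_1 \cdots \partial t_k} \Big|_{t=0} = S_{x_1}^{i_1} \cdots S_{x_k}^{i_k}.
\ee
These products span all operators on $\caH_X$, because $S_x^3 = -\ii[S_x^1,S_x^2]$ and the spin representation is irreducible.
\end{proof}

From now on the couplings are translation invariant, and $\tau_x$ denotes the translation by $x$. The limit does not depend on the sequence of domains, so $\langle\cdot\rangle^{(+)}$ is translation invariant. It is a KMS state, being a limit of Gibbs states with boundary terms \cite[Section 6.2]{BR}. Let $m = \langle S_0^1 \rangle^{(+)}$ be its magnetisation, and let $\langle\cdot\rangle_\ell^{\rm per}$ be the Gibbs state on the torus $\Lambda_\ell = (\bbZ/\ell\bbZ)^d$.

\begin{proposition}
\label{prop upper}
For every local $a \in \caP^1$, we have
\[
\limsup_{|x|\to\infty} \langle a \, \tau_x a \rangle^{(+)} \leq \bigl( \langle a \rangle^{(+)} \bigr)^2, \qquad \text{and} \qquad
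\limsup_{\ell\to\infty} \frac1{\ell^d} \sum_{x\in\Lambda_\ell} \langle S_0^1 S_x^1 \rangle_\ell^{\rm per} \leq m^2.
\]
\end{proposition}

\begin{proof}
Let $\Gamma$ be a box containing the support of $a$. If $\Gamma$ and $\Gamma+x$ are at distance larger than $R$, the state with $+$ boundary conditions in their union is a product state. By Theorem \ref{thm limit},
\be
\langle a \, \tau_x a \rangle^{(+)} \leq \langle a \, \tau_x a \rangle_{\Gamma\cup(\Gamma+x)}^{(+)} = \bigl( \langle a \rangle_\Gamma^{(+)} \bigr)^2.
\ee
On a large torus, Theorem \ref{thm comp}(a) and Proposition \ref{prop freeze} give the same upper bound for $\langle a \, \tau_x a \rangle_\ell^{\rm per}$, except for a number of sites $x$ that is bounded uniformly in $\ell$. Letting $\Gamma\nearrow\bbZ^d$ gives both claims, the second with $a = S_0^1$.
\end{proof}

For the isotropic model, it was expected in \cite{BLU} that the $+$ state is extremal and that it is magnetised at low temperatures. The next theorem, proved in Section \ref{sec pair}, gives extremality among translation-invariant states, at every temperature.

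\begin{theorem}
\label{thm cluster}
Suppose in addition that $J_A^1 = 0$ for $|A|>2$, that $J_A^2 = 0$ for $|A|\neq2$, and that $J_A^1 \geq J_A^2$ for all $A$. Then for every spin $S$ and all local observables $a,b$,
\[
\lim_{|x|\to\infty} \langle a \, \tau_x b \rangle^{(+)} = \langle a \rangle^{(+)} \langle b \rangle^{(+)}.
\]
In particular, $\langle\cdot\rangle^{(+)}$ is an extreme point of the set of translation-invariant states.
\end{theorem}

Consider the isotropic nearest-neighbour model in zero field, with $d\geq3$ and any $S$. At low temperatures, $\ell^{-d} \sum_x \langle S_0^1 S_x^1 \rangle_\ell^{\rm per}$ is bounded away from zero for large even $\ell$; see \cite{DLS}, and \cite[Theorem 3.2]{BU} with the discussion that follows it. So $m>0$ by Proposition \ref{prop upper}, and the rotations of $\langle\cdot\rangle^{(+)}$ around the third axis form a circle of distinct clustering KMS states. We do not prove that there are no other extremal translation-invariant KMS states, nor that these states are extremal among all KMS states. For the classical model, such questions are studied in \cite{MMP,FP}.

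\section{The case of arbitrary $S$}
\label{sec any S}

This section contains the proofs of Theorems \ref{thm ineq} and \ref{thm comp}. As in \cite{Gin,BLU}, we work with two copies of the system, and we write $a_\pm = a\otimes\one \pm \one\otimes a$. For a single site, consider the following operators on $\bbC^{2S+1} \otimes \bbC^{2S+1}$:
\be
\label{def T}
T_1 = S_+^1, \qquad T_2 = -S_-^2, \qquad T_3 = S_-^1, \qquad T_4 = S_+^2.
\ee
Here the subscripts $\pm$ refer to the duplication, not to raising and lowering operators. Ginibre's condition is the following statement.

\begin{proposition}
\label{prop key}
For every spin $S$, every $r\geq0$, and all $j_1,\dots,j_r \in \{1,2,3,4\}$,
\[
\Tr T_{j_1} \cdots T_{j_r} \geq 0.
\]
\end{proposition}

\subsection{Two spins as four bosonic modes}

Let $V$ be a vector space with basis $(w_i)$. We view $\Sym^n V$ as the space of homogeneous polynomials of degree $n$ in the $w_i$, and we set $\Sym^n V = \{0\}$ for $n<0$. An operator $X$ on $V$ extends uniquely to a derivation $D(X)$ of the polynomial algebra. If $X w_j = \sum_i X_{ij} w_i$, then
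\be
D(X) = \sum_{i,j} X_{ij} \, w_i \partial_j, \qquad \partial_j = \frac{\partial}{\partial w_j}.
\ee
This is the bosonic second quantisation of $X$. It preserves the degree, it does not depend on the basis, and $[D(X),D(Y)] = D([X,Y])$.

On $\bbC^2$, with basis vectors labelled $+$ and $-$, we choose the spin $\frac12$ matrices
\be
s^1 = \frac12 \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}, \qquad
s^2 = \frac12 \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}, \qquad
s^3 = -\ii [s^1,s^2].
\ee
Let $n=2S$. The operators $D(s^i)$ on $\Sym^n \bbC^2$ form the irreducible representation of spin $S$; this is Schwinger's boson representation. Traces are invariant under similarity, so we may take $S^i = D(s^i)$. The two copies then act on the space $\caV_n$ of polynomials that are homogeneous of degree $n$ in two variables $\xi_\pm$, and homogeneous of degree $n$ in two other variables $\eta_\pm$.

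Let $W = \bbC^2\otimes\bbC^2$, with product basis $z_{++}, z_{+-}, z_{-+}, z_{--}$. Let $t_1,\dots,t_4$ be the operators \eqref{def T} for spin $\frac12$; they act on $W$.

\begin{lemma}
\label{lem difference}
With $Q = D(t_{j_1}) \cdots D(t_{j_r})$, we have
\[
\Tr_{\caV_n} T_{j_1} \cdots T_{j_r} = \Tr_{\Sym^n W} Q - \Tr_{\Sym^{n-2} W} Q.
\]
\end{lemma}

\begin{proof}
We use the classical Segre substitution, that is, the algebra homomorphism $\Phi$ defined by $\Phi(z_{\eps\delta}) = \xi_\eps \eta_\delta$. For a $2\times2$ matrix $X$, it intertwines $D(X\otimes\one)$ with $D(X)$ acting on the variables $\xi$, and it intertwines $D(\one\otimes X)$ with $D(X)$ acting on the variables $\eta$. Indeed, this holds on the generators, and it extends by the Leibniz rule. Therefore
\be
\Phi \, D(t_j) = T_j \, \Phi \qquad \text{on } \Sym^n W.
\ee
The map $\Phi : \Sym^n W \to \caV_n$ is onto. Its kernel contains $\Delta \cdot \Sym^{n-2} W$, where
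\be
\Delta = z_{++} z_{--} - z_{+-} z_{-+}.
\ee
Since $\binom{n+3}3 - \binom{n+1}3 = (n+1)^2$, this subspace is the whole kernel. It follows that the trace of $Q$ on $\Sym^n W$ is the sum of its trace on $\Delta \cdot \Sym^{n-2} W$ and of the trace of $T_{j_1} \cdots T_{j_r}$ on $\caV_n$.

Finally, $D(X\otimes\one) \Delta = D(\one\otimes X) \Delta = (\Tr X) \Delta$. The matrices $s^1, s^2$ are traceless, so each $D(t_j)$ commutes with the multiplication by $\Delta$. The trace of $Q$ on $\Delta \cdot \Sym^{n-2} W$ is then equal to its trace on $\Sym^{n-2} W$.
\end{proof}

\subsection{Traces increase with the number of bosons}

We now pass to the basis of $W$ that was used in \cite{BLU}:
\be
\begin{aligned}
w_1 &= z_{++} + z_{--}, \qquad & w_2 &= z_{-+} + z_{+-}, \\
w_3 &= z_{-+} - z_{+-}, & w_4 &= z_{++} - z_{--}.
\end{aligned}
\ee
One checks that $t_j$ exchanges $w_j$ and $w_{j+1}$, with indices modulo 4, and that it annihilates the other two vectors. Thus
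\be
\label{hopping}
D(t_j) = w_j \partial_{j+1} + w_{j+1} \partial_j.
\ee
These operators make bosons hop along the four edges of a square.

\begin{lemma}
\label{lem monotone}
With $Q$ as above, $\Tr_{\Sym^n W} Q \geq \Tr_{\Sym^{n-2} W} Q$ for all $n\geq1$.
\end{lemma}

\begin{proof}
We insert \eqref{hopping} in $Q$ and we move all derivatives to the right, using $\partial_i w_j = w_j \partial_i + \delta_{ij}$. No negative sign occurs. In multi-index notation, we get a finite sum
\be
Q = \sum_{\alpha,\gamma \in \bbN_0^4} c_{\alpha\gamma} \, w^\alpha \partial^\gamma, \qquad c_{\alpha\gamma} \geq 0,
\ee
whose coefficients do not depend on $n$. The monomials $w^k$ with $|k|=n$ form a basis of $\Sym^n W$, and the diagonal element of $Q$ at $w^k$ is
\be
f(k) = \sum_\alpha c_{\alpha\alpha} \prod_{i=1}^4 \alpha_i! \binom{k_i}{\alpha_i}.
\ee
This function is nonnegative on $\bbN_0^4$, and it is nondecreasing in each $k_i$. Hence
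\be
\sum_{|k|=n} f(k) \geq \sum_{|k|=n-2} f(k_1+2,k_2,k_3,k_4) \geq \sum_{|k|=n-2} f(k),
\ee
where the last two sums are empty if $n=1$.
\end{proof}

Proposition \ref{prop key} follows from Lemmas \ref{lem difference} and \ref{lem monotone}.

\subsection{Proof of Theorems \ref{thm ineq} and \ref{thm comp}}

The remaining steps are those of Ginibre \cite{Gin}. Let $\caC$ be the closed convex cone of operators on $\caH_\Lambda \otimes \caH_\Lambda$ that is generated by the identity and by all products of the operators
\be
S_{x,+}^1, \quad S_{x,-}^1, \quad S_{x,+}^2, \quad -S_{x,-}^2, \qquad x\in\Lambda.
\ee
It is stable under products, hence under exponentiation. The trace of a product of generators factorises over the sites. By Proposition \ref{prop key}, we have
\be
\label{positive cone}
\Tr C \geq 0 \qquad \text{for all } C \in \caC.
\ee

\begin{lemma}
\label{lem cone}
If $a\in\caP^1$ and $b\in\caP^2$, then $a_+$, $a_-$, $b_+$, and $-b_-$ belong to $\caC$.
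\end{lemma}

\begin{proof}
By linearity and continuity, it is enough to consider monomials. We use induction on the degree. For $a = a'a''$ and $b = b'b''$, we have
\be
\begin{aligned}
2a_+ &= a'_+ a''_+ + a'_- a''_-, \qquad & 2b_+ &= b'_+ b''_+ + (-b'_-)(-b''_-), \\
2a_- &= a'_+ a''_- + a'_- a''_+, & -2b_- &= b'_+ (-b''_-) + (-b'_-) b''_+,
\end{aligned}
\ee
and all right sides belong to $\caC$ by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm ineq}]
We have $\e{-tH_{\Lambda,+}} = \e{-tH_\Lambda} \otimes \e{-tH_\Lambda}$. Expanding $a_-$ and $b_-$, we find that for all operators $a,b$,
\be
\label{duplication}
\langle a;b \rangle_s - \langle a \rangle \langle b \rangle = \frac1{2Z^2} \Tr a_- \e{-s\beta H_{\Lambda,+}} b_- \e{-(1-s)\beta H_{\Lambda,+}}.
\ee
By Lemma \ref{lem cone}, $-H_{\Lambda,+} \in \caC$, so both exponentials belong to $\caC$. So do $(S_A^1)_-$, $(S_B^1)_-$, and $-(S_B^2)_-$. The two inequalities now follow from \eqref{positive cone}.
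\end{proof}

\begin{proof}[Proof of Theorem \ref{thm comp}]
Let $\tilde H_\Lambda$ and $\tilde Z$ correspond to the couplings $\tilde J_A^i$. The operator $G = -H_\Lambda \otimes \one - \one \otimes \tilde H_\Lambda$ is equal to
\be
\begin{split}
\frac12 \sum_A \Bigl[ &(J_A^1 + \tilde J_A^1) (S_A^1)_+ + (J_A^1 - \tilde J_A^1) (S_A^1)_- \\
&+ (\tilde J_A^2 + J_A^2) (S_A^2)_+ + (\tilde J_A^2 - J_A^2) \bigl( -(S_A^2)_- \bigr) \Bigr].
\end{split}
\ee
All four coefficients are nonnegative, so $\e{\beta G} \in \caC$. Further, $U\otimes U$ is a product of operators $\e{tS_{x,+}^i}$, so it belongs to $\caC$. For any operator $c$ on $\caH_\Lambda$, we have
\be
\langle Uc \rangle \langle U \rangle^\sim \pm \langle U \rangle \langle Uc \rangle^\sim = \frac1{Z\tilde Z} \Tr (U\otimes U) \, c_\pm \e{\beta G}.
\ee
We take $c=a$ or $c=b$, and we use Lemma \ref{lem cone} and \eqref{positive cone}. The lower sign gives (b). Both signs with $U=\one$ give (a).
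\end{proof}

\section{The case of pair interactions}
\label{sec pair}

We turn to Theorem \ref{thm cluster}, whose assumptions are in force throughout this section. We write $\omega = \langle\cdot\rangle^{(+)}$. Proposition \ref{prop upper} controls the observables in $\caP^1$. It cannot suffice by itself, since it also holds for the Ising model in direction 2, where $\omega$ is a mixture at low temperatures. We reach the other observables through the Lee-Yang theorem. For classical rotators, a related use of that theorem goes back to Dunlop and Newman \cite{DN}.

\subsection{The Lee-Yang property}

The two lemmas below are forms of the results of Asano \cite{Asa} and of Suzuki and Fisher \cite{SF}; see \cite{WBGL} for a recent account in the language of operators. We include the short proofs.

Let $\sigma^1,\sigma^2,\sigma^3$ be the Pauli matrices. We use a basis $|0\rangle, |1\rangle$ of $\bbC^2$ where $\sigma^1 = {\rm diag}(1,-1)$ and where $\sigma^2$ exchanges the two vectors. To an operator $T$ on $(\bbC^2)^{\otimes k}$ we associate the polynomial
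\be
F_T(z,w) = \sum_{\alpha,\gamma\in\{0,1\}^k} \langle \alpha | T | \gamma \rangle \, z^\alpha w^\gamma.
\ee
We write $T\in\caL$ if $T=0$, or if $F_T$ has no zeros in the open unit polydisc.

\begin{lemma}
\label{lem Asano}
The class $\caL$ is stable under tensor products, limits, products, and partial traces. If $T\in\caL$ is nonzero, and if $F_B$ has no zeros in the closed unit polydisc, then $\Tr TB \neq 0$.
\end{lemma}

\begin{proof}
Tensor products are clear, and limits follow from Hurwitz's theorem. For the other claims, suppose that $c_0 + c_1 u + c_2 u' + c_3 uu' \neq 0$ for $|u|<1$ and $|u'|<r$. Then $c_0\neq0$, and the polynomial $c_0 + (c_1 + rc_2)\zeta + rc_3 \zeta^2$ has no roots in the open unit disc, so $r|c_3| \leq |c_0|$. Hence $c_0 + c_3 v \neq 0$ for $|v|<r$. This is Asano's contraction of the pair $(u,u')$. It can be applied to several pairs in turn, with the other variables held fixed.

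For a product $TT'$, we start from $F_T F_{T'}$ and we contract each $w_j$ of the first factor with $z_j$ of the second. For a partial trace, we contract $z_j$ with $w_j$ in $F_T$. In both cases $r=1$, and the desired polynomial is the limit as all new variables $v$ tend to 1. Hurwitz's theorem applies again.

For the last claim, $F_B$ has no zeros in a polydisc of some radius $r>1$. In $F_T F_B$, we contract the variables $w$ of $T$ with the variables $z$ of $B$, and the variables $z$ of $T$ with the variables $w$ of $B$. We may now set all $v=1$, which yields $\Tr TB \neq 0$.
\end{proof}

We identify $\bbC^{2S+1}$ with the symmetric subspace of $(\bbC^2)^{\otimes 2S}$, so that $S_x^i$ is the restriction of $\hat S_x^i = \frac12 \sum_{j=1}^{2S} \sigma_{x,j}^i$. Operators on $\caH_X$ are extended by zero on the orthogonal complement.

\begin{lemma}
\label{lem LY}
For every finite $X\subset\bbZ^d$, the density matrix of $\omega$ on $\caH_X$ belongs to $\caL$.
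\end{lemma}

\begin{proof}
For $h\geq0$, the operator $\e{h\sigma^1}$ has polynomial ${\rm e}^{h} + {\rm e}^{-h} zw$, so it belongs to $\caL$. We claim that
\be
\label{gate}
\exp \Bigl( \sum_{i=1}^3 K_i \, \sigma^i \otimes \sigma^i \Bigr) \in \caL \qquad \text{if } K_1 \geq \max(|K_2|,|K_3|).
\ee
By taking limits, we may suppose that the inequality is strict. The polynomial of this operator is $F_0 + w_2 F_1$, where
\be
\begin{split}
F_0 &= p + q z_1 z_2 + p' z_1 w_1 + q' z_2 w_1, \\
F_1 &= p z_1 z_2 w_1 + q w_1 + p' z_2 + q' z_1,
\end{split}
\ee
and where $p \pm q = {\rm e}^{K_1 \pm (K_2-K_3)}$ and $p' \pm q' = {\rm e}^{-K_1 \pm (K_2+K_3)}$. Our assumption means that $p - |q| > p' + |q'|$, so $F_0$ has no zeros in the closed unit polydisc. When $|z_1|=|z_2|=|w_1|=1$, we have $F_1 = z_1 z_2 w_1 \overline{F_0}$. By the maximum principle, $|F_1/F_0| \leq 1$ in the polydisc, and \eqref{gate} follows.

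Let $\hat H$ be obtained from $H_\Lambda^{(+)}$ by substituting $\hat S_x^i$ for $S_x^i$. Then $-\hat H$ is a sum of fields $h\sigma^1$ with $h\geq0$, and of pair terms as in \eqref{gate} with $K_1 \geq K_2 \geq 0 = K_3$. By the Trotter formula and Lemma \ref{lem Asano}, $\e{-\hat H} \in \caL$. For the same reason, $\caL$ contains
\be
\Pi = \lim_{t\to\infty} \exp \Bigl( t \sum_{x\in\Lambda} \sum_{j<k} \Bigl( \sum_{i=1}^3 \sigma_{x,j}^i \sigma_{x,k}^i - 1 \Bigr) \Bigr),
\ee
which is the projector onto $\caH_\Lambda$. The product $\Pi \e{-\hat H}$ is the extension by zero of $\exp(-H_\Lambda^{(+)})$. We normalise it, we take the partial trace over $\Lambda\setminus X$, and we let $\Lambda\nearrow\bbZ^d$. Each of these steps preserves $\caL$.
\end{proof}

\subsection{Proof of Theorem \ref{thm cluster}}

We may suppose that $b$ is hermitian. Let $X$ be a finite set that supports it, and put
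\be
M = \sum_{x\in X} S_x^1, \qquad c = \omega(\e{M}) > 0.
\ee
The operator $\exp(\sum_{x\in X} \hat S_x^1)$ has polynomial $\prod_j ({\rm e}^{1/2} + {\rm e}^{-1/2} z_j w_j)$, which has no zeros in the closed unit polydisc. By compactness, there is $\eps_0>0$ such that this remains true after adding $\eps b$, for all complex $|\eps|<\eps_0$. This property is preserved by tensor products. By Lemmas \ref{lem Asano} and \ref{lem LY},
\be
\label{nonzero}
\omega \Bigl( \prod_{j=1}^N \tau_{y_j} \bigl( \e{M} + \eps b \bigr) \Bigr) \neq 0 \qquad \text{for } |\eps|<\eps_0,
\ee
whenever the sets $X+y_j$ are disjoint. It is important that $\eps_0$ does not depend on $N$.

Let $\pi$ be the GNS representation of $\omega$, with cyclic vector $\Omega$; its Hilbert space is separable. Every sequence of sites that tends to infinity has a subsequence $(x_n)$ along which the weak limits
\be
E = \lim_{n\to\infty} \pi(\tau_{x_n} \e{M}), \qquad B = \lim_{n\to\infty} \pi(\tau_{x_n} b)
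\ee
exist. They are bounded and self-adjoint, and they commute with $\pi(a)$ for all local $a$. By translation invariance, $(\Omega,E\Omega) = c$ and $(\Omega,B\Omega) = \omega(b)$. It is enough to show that $B\Omega = \omega(b)\Omega$, since then $\omega(a \, \tau_{x_n} b) \to \omega(a)\omega(b)$.

First, $\e{M} \in \caP^1$, so Proposition \ref{prop upper} gives
\be
(\Omega, E^2\Omega) = \lim_{k\to\infty} \lim_{n\to\infty} \omega \bigl( \tau_{x_k}(\e{M}) \, \tau_{x_n}(\e{M}) \bigr) \leq c^2.
\ee
Therefore $E\Omega = c\Omega$. As $E$ commutes with the local observables and $\Omega$ is cyclic, we have $E = c\one$.

Next, we take $y_j = x_{n_j}$ in \eqref{nonzero}. We let $n_N\to\infty$, then $n_{N-1}\to\infty$, and so on; the supports are eventually disjoint at each step. Each step is a limit of polynomials in $\eps$ of degree at most $N$, and the limit is positive at $\eps=0$. By Hurwitz's theorem,
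\be
\bigl( \Omega, (c + \eps B)^N \Omega \bigr) \neq 0 \qquad \text{for all } |\eps|<\eps_0 \text{ and all } N.
\ee
We now set $\eps = c\zeta/N$, we divide by $c^N$, and we let $N\to\infty$. The convergence is locally uniform in $\zeta$. By Hurwitz's theorem once more, the entire function
\be
g(\zeta) = \bigl( \Omega, \e{\zeta B} \Omega \bigr)
\ee
has no zeros. It satisfies $g(0)=1$ and $|g(\zeta)| \leq {\rm e}^{\|B\| |\zeta|}$, so Hadamard's factorisation theorem gives $g(\zeta) = {\rm e}^{\kappa\zeta}$ for some $\kappa$. Then $(\Omega,B^2\Omega) = (\Omega,B\Omega)^2$, which means that $B\Omega = \omega(b)\Omega$. This proves clustering.

Finally, clustering implies that the average of $\tau_x b$ over a large box has vanishing variance in the state $\omega$. If $\omega = \frac12(\omega_1+\omega_2)$ with translation-invariant states $\omega_1$ and $\omega_2$, this variance is at least $\frac14 (\omega_1(b) - \omega_2(b))^2$. Hence $\omega_1 = \omega_2$. \qed

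\renewcommand{\refname}{\small References}
\end{document}
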